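\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\fs}{FS}
\newcommand{\B}{\mathbb B}
\newcommand{\sd}{\bigtriangleup}

\begin{document}

\title[Strongly summable ultrafilters and ten colours]{Strongly summable ultrafilters, ten colours, and the trivial sums property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fern\'andez Bret\'on's theorem that every nonprincipal strongly summable ultrafilter on an abelian group is sparse and has the trivial sums property. We also recover his structural result: unless it concentrates on elements of order $2$, such an ultrafilter contains the finite sums of a sequence with 2-uniqueness of finite sums, and so is additively isomorphic to a union ultrafilter. The structural result comes from an explicit colouring with ten colours, which does not depend on the ultrafilter. Sparseness and trivial sums then follow, for all abelian groups, from one parity count.
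\end{abstract}
\maketitle

\section{Introduction}

Strongly summable ultrafilters go back to Hindman's work \cite{hindman} on what became the Finite Sums Theorem. Their existence follows from the Continuum Hypothesis, but cannot be proved in $\mathsf{ZFC}$ \cite{blasshindman}. Much of their interest lies in how rigidly they behave in the algebra of the \v Cech--Stone compactification. For a discrete abelian group $G$, we view this compactification as the set $\beta G$ of ultrafilters on $G$, and we write $G^*$ for the set of nonprincipal ones. Addition is given by
\[
 A\in q+r\iff\{g\in G\mid A-g\in r\}\in q.
\]
This operation is associative, and the points of $G$, regarded as principal ultrafilters, commute with all of $\beta G$. See \cite{hindmanstrauss} for background.

Throughout, $G$ is an abelian group of arbitrary cardinality, $G[2]=\{x\in G\mid 2x=0\}$, and $\mathbb T=\mathbb R/\mathbb Z$. The letters $p,q,r,u,v$ denote ultrafilters, and $a,b,c,d$ denote finite subsets of $\omega$. The finite subsets of $\omega$, under symmetric difference $\sd$, form the Boolean group $\B$. Both $\B$ and $G[2]$ are vector spaces over $\mathbb F_2$. For a sequence $\vec x=\langle x_n\mid n<\omega\rangle$ in $G$ we write
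\[
 x_a=\sum_{n\in a}x_n,\qquad x_\varnothing=0,\qquad \fs(\vec x)=\{x_a\mid a\in\B\setminus\{\varnothing\}\}.
\]
If a function $f$ is defined on a member of $p$, then $f(p)$ is the ultrafilter $\{A\mid f^{-1}[A]\in p\}$.

\begin{definition}
Let $p\in G^*$.
\begin{enumerate}[(i)]
\item $p$ is \textbf{strongly summable} if each $A\in p$ admits a sequence $\vec x$ with $p\ni\fs(\vec x)\subseteq A$.
\item $p$ is \textbf{sparse} if each $A\in p$ admits a sequence $\vec z$ and a subsequence $\vec y$, omitting infinitely many values of $\vec z$, with $\fs(\vec z)\subseteq A$ and $\fs(\vec y)\in p$.
\item An idempotent $p$ has the \textbf{trivial sums property} if $q,r\in G+p$ for all $q,r\in G^*$ with $q+r=p$.
\end{enumerate}
\end{definition}

Principal summands have to be left out of (iii), since $0+p=p$. Nothing is lost by this: if one summand is principal, the other is automatically a translate of $p$.

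Hindman, Protasov and Strauss \cite{hps} proved that sparse ultrafilters on subgroups of $\mathbb T$ have the trivial sums property, and Krautzberger's work \cite{krautzberger} gives the sparseness of strongly summable ultrafilters on $\mathbb N$. Hindman, Stepr\=ans and Strauss \cite{hss} obtained both properties for a large class of groups, and asked whether they always hold \cite[Questions 4.11 and 4.12]{hss}. On the Boolean group, trivial sums are due to Protasov \cite[Cor.~4.4]{protasov} and sparseness to Fern\'andez Bret\'on \cite{boolean}.

Fern\'andez Bret\'on answered both questions affirmatively in \cite{source}. His main theorem \cite[Th.~3.1]{source} says that a strongly summable $p\in G^*$ with $G[2]\notin p$ contains $\fs(\vec x)$ for some $\vec x$ with 2-uniqueness of finite sums (Definition~\ref{def:two}). The proof embeds a countable subgroup in $\bigoplus_\omega\mathbb T$ and distinguishes four cases. Two of them rest on \cite[Th.~4.5]{hss}, and the hardest selects a new set of coordinates from an FS-set belonging to $p$. The two answers are then derived with the help of \cite[Th.~4]{krautzberger}, \cite[Th.~4.8]{hss} and the Boolean results just mentioned.

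We prove the main theorem and both answers without quoting any of these results. Besides linear algebra, the only outside fact we need is that a homomorphism from a subgroup of an abelian group into a divisible group extends to the whole group. There are two simplifications. First, when the order of $x$ is $2^k$, we use no coordinates and look at $2^{k-2}x$ instead. This replaces the hardest case of \cite{source} by a four-colouring, and turns the main theorem into a statement without ultrafilters. Second, one lemma on runs of consecutive integers replaces all the results quoted for sparseness and trivial sums.

Several ingredients are borrowed. Colouring by dyadic scale modulo $3$ descends from the growth arguments of \cite{blasshindman}, and its use on a first nonzero coordinate is the method of \cite{hss}; see also \cite[Sect.~3]{boolean} and \cite[Sect.~3]{lupini}. Lemma~\ref{lem:odd} is a version of that argument. The last step of Lemma~\ref{lem:even} is the argument for elements of order $4$ in \cite[Lemma~3.3]{source}. The count in Lemma~\ref{lem:runs} adapts Krautzberger's parity argument \cite[Th.~4]{krautzberger} (cf.\ \cite[Th.~2.6]{hss}) from disjoint families to cosets. Proposition~\ref{prop:complete} is a form of Protasov's Boolean result, for which we supply a direct proof.

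Section~2 sets up the passage from $G$ to $\B$ by means of supports. Section~3 contains the colouring and the main theorem. Section~4 contains the parity count and the answers to the two questions. We do not revisit the separate consistency result of \cite[Sect.~4]{source}, which shows that the ultrafilters concentrating on $G[2]$ need not be additively isomorphic to union ultrafilters.

\section{Supports and union ultrafilters}

We begin with two notions, taken from \cite{source} and \cite{blass} respectively.

\begin{definition}\label{def:two}
A sequence $\vec x$ in $G$ has \textbf{2-uniqueness of finite sums} if the finite sums $\sum_n\delta_nx_n$ with coefficients $\delta_n\in\{0,1,2\}$ are pairwise distinct. Equivalently, there is no relation
\begin{equation}\label{eq:relation}
 \sum_{n\in a}\varepsilon_nx_n=0\qquad\text{with }a\neq\varnothing\text{ and all }\varepsilon_n\in\{\pm1,\pm2\}.
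\end{equation}
\end{definition}

\begin{definition}
A \textbf{union ultrafilter} is an ultrafilter on $\B$ with a base of sets each consisting of the nonempty finite unions from a pairwise disjoint family. If $a\mapsto x_a$ is injective, $\fs(\vec x)\in p$, and the map $x_a\mapsto a$ sends $p$ to a union ultrafilter, then $p$ is \textbf{additively isomorphic} to that ultrafilter.
\end{definition}

To treat all groups together, call $\vec x$ \textbf{admissible} if it either has 2-uniqueness of finite sums or is a linearly independent sequence in $G[2]$. For admissible $\vec x$,
\begin{equation}\label{eq:key}
 x_a+x_b=x_c+x_d\quad\Longrightarrow\quad a\sd b=c\sd d.
\end{equation}
In the first case we compare the terms with coefficient $1$, and in the second we use $x_a+x_b=x_{a\sd b}$. In particular $a\mapsto x_a$ is a bijection from $\B$ onto $\fs(\vec x)\cup\{0\}$. We denote its inverse, the \textbf{support map} of $\vec x$, by $\sigma$. The following observation is standard; compare \cite[Th.~3.2]{hss} and \cite[Th.~2.7]{source}.

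\begin{lem}\label{lem:support}
Let $\vec x$ be admissible.
\begin{enumerate}[(i)]
\item If $\fs(\vec y)\subseteq\fs(\vec x)$, then the sets $\sigma(y_n)$ are linearly independent, and $\sigma[\fs(\vec y)]$ is the set of nonzero elements of their span. If $\vec x$ has 2-uniqueness of finite sums, they are pairwise disjoint.
\item If $p\in G^*$ is strongly summable and $\fs(\vec x)\in p$, then $\sigma(p)\in\B^*$ is strongly summable. If $\vec x$ has 2-uniqueness of finite sums, it is a union ultrafilter.
\end{enumerate}
\end{lem}

\begin{proof}
If $x_a+x_b=x_c$, then $c=a\sd b$ by \eqref{eq:key}. Under 2-uniqueness we also have $a\cap b=\varnothing$, since no coefficient $2$ occurs on the right. By induction, $\sigma(y_a)$ is the sum in $\B$ of the $\sigma(y_n)$ with $n\in a$. It is nonempty for $a\neq\varnothing$, because $y_a\in\fs(\vec x)$. This proves (i). For (ii), note that $\sigma$ is injective and that the sets $\sigma[\fs(\vec y)]$ with $p\ni\fs(\vec y)\subseteq\fs(\vec x)$ form a base for $\sigma(p)$.
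\end{proof}

\begin{lem}\label{lem:base}
Let $u\in\B^*$ be strongly summable.
\begin{enumerate}[(i)]
\item The sets $H\setminus\{\varnothing\}$, where $H\in u$ is a subgroup, form a base for $u$.
\item For every $c\in\B$, we have $\{a\in\B\mid a\cap c=\varnothing\}\in u$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding $\varnothing$ to an FS-set in $\B$ gives a subgroup, whence (i). The set in (ii) is a subgroup of finite index, so it contains a nonzero element of every infinite subgroup. By (i), its complement is not in $u$.
\end{proof}

\section{Ten colours force 2-uniqueness of finite sums}

Here is the colouring theorem, followed by the main theorem of \cite{source} and its first corollary.

\begin{thrm}\label{thm:colour}
For every abelian group $G$ there is a colouring of $G\setminus G[2]$ with ten colours such that $\vec x$ has 2-uniqueness of finite sums whenever $\fs(\vec x)$ lies in one colour class.
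\end{thrm}

\begin{cor}[\cite{source}, Th.~3.1 and Cor.~3.2]\label{cor:main}
Let $p\in G^*$ be strongly summable, and suppose that the set of elements of order $2$ is not in $p$. Then every $A\in p$ includes a set $\fs(\vec x)\in p$ such that $\vec x$ has 2-uniqueness of finite sums. Moreover, $p$ is additively isomorphic to a union ultrafilter.
\end{cor}

Let $T\supseteq G[2]$ be the subgroup of elements whose order is a power of $2$. We colour $G\setminus T$ and $T\setminus G[2]$ separately. In both cases each element $x$ receives a ``leading term'' $t(x)$, and a relation \eqref{eq:relation} is refuted by applying a homomorphism that keeps only leading terms.

\begin{lem}\label{lem:odd}
There is a colouring of $G\setminus T$ with six colours such that no $\vec x$ with $\fs(\vec x)$ in one colour class satisfies a relation \eqref{eq:relation}.
\end{lem}

\begin{proof}
Let $D$ be the divisible subgroup of $\mathbb T$ consisting of the elements of odd order. We represent its elements by real numbers in $(-\frac12,\frac12)$. If $x\notin T$, the cyclic group $\langle x\rangle$ has a quotient of odd prime order, so some homomorphism $G\to D$ is nonzero at $x$. Well-order $\operatorname{Hom}(G,D)$, and let $t(x)$ be the value at $x$ of the first such homomorphism. Colour $x$ by the sign of $t(x)$ and by $\lfloor\log_2|t(x)|\rfloor$ modulo $3$.

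Suppose that $\fs(\vec x)$ lies in one class and that \eqref{eq:relation} holds. Replacing $\vec x$ by $-\vec x$ if necessary, assume that the sign is positive. Let $\chi$ be the first homomorphism for which $b=\{n\in a\mid\chi(x_n)\neq0\}$ is nonempty. For $c\subseteq a$, all earlier homomorphisms vanish at $x_c$, so $\chi(x_c)$ is either $0$ or $t(x_c)$. Put $t_n=t(x_n)$ for $n\in b$. Then, as real numbers,
\begin{equation}\label{eq:real}
 \sum_{n\in c}t_n=t(x_c)\in(0,\tfrac12)\qquad\text{for all nonempty }c\subseteq b.
\end{equation}
Indeed, by induction on $|c|$ the sum lies in $(0,1)$. It represents $\chi(x_c)$, which is therefore nonzero and so is also represented by $t(x_c)\in(0,\frac12)$.

If $t_m,t_n\in[2^j,2^{j+1})$ for distinct $m,n\in b$, then $t(x_m+x_n)\in[2^{j+1},2^{j+2})$ by \eqref{eq:real}, and $x_m+x_n$ has the wrong colour. So the integers $\lfloor\log_2t_n\rfloor$ are distinct and congruent modulo $3$. Listed in decreasing order, each $t_n$ is thus more than four times the next. The largest, say $t_m$, is then more than three times the sum of the others, and
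\[
 0<t_m-2\sum_{n\in b\setminus\{m\}}t_n\leq\Bigl|\sum_{n\in b}\varepsilon_nt_n\Bigr|\leq2\sum_{n\in b}t_n<1.
\]
But applying $\chi$ to \eqref{eq:relation} shows that $\sum_{n\in b}\varepsilon_nt_n$ is an integer.
\end{proof}

\begin{lem}\label{lem:even}
There is a colouring of $T\setminus G[2]$ with four colours such that no $\vec x$ with $\fs(\vec x)$ in one colour class satisfies a relation \eqref{eq:relation}.
\end{lem}

\begin{proof}
Form a set $P$ by choosing one element from each pair $\{g,-g\}$ of elements of order $4$. If $x$ has order $2^j$ with $j\geq2$, then $t(x)=2^{j-2}x$ has order $4$. Colour $x$ by the parity of $j$ and by whether $t(x)\in P$.

Suppose that $\fs(\vec x)$ lies in one class and that \eqref{eq:relation} holds. Replacing $\vec x$ by $-\vec x$ if necessary, assume that $t$ maps $\fs(\vec x)$ into $P$. Let $2^k$ be the largest order of an $x_n$ with $n\in a$, and put $\chi(x)=2^{k-2}x$. For nonempty $c\subseteq a$, the order of $x_c$ divides $2^k$, and the colouring prevents it from being $2^{k-1}$. Hence $\chi(x_c)$ is either $0$ or $t(x_c)\in P$.

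Let $b=\{n\in a\mid\chi(x_n)\neq0\}$, which is nonempty, and put $t_n=\chi(x_n)$ for $n\in b$. Two elements of $P$ never add up to $0$, so induction on $|c|$ gives $\chi(x_c)\in P$ for all nonempty $c\subseteq b$. In particular,
\begin{equation}\label{eq:four}
 2\sum_{n\in c}t_n\neq0\qquad\text{for all nonempty }c\subseteq b.
\end{equation}
Applying $\chi$ to \eqref{eq:relation} gives $\sum_{n\in b}\varepsilon_nt_n=0$. Double this equation. Since $4t_n=0$, we get $2\sum_{n\in c}t_n=0$ for $c=\{n\in b\mid\varepsilon_n\text{ is odd}\}$, so $c$ is empty by \eqref{eq:four}. But then the undoubled equation reads $2\sum_{n\in b}t_n=0$, contrary to \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour} and Corollary~\ref{cor:main}]
The two lemmas together give the theorem. In the corollary we have $G[2]\notin p$, so some colour class $C$ belongs to $p$. Choose $\vec x$ with $p\ni\fs(\vec x)\subseteq A\cap C$. It has 2-uniqueness of finite sums by the theorem, and Lemma~\ref{lem:support}(ii) gives the last assertion.
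\end{proof}

\begin{cor}\label{cor:admissible}
Every strongly summable $p\in G^*$ has a base of sets $\fs(\vec x)$ with $\vec x$ admissible.
\end{cor}

\begin{proof}
If $G[2]\notin p$, use Corollary~\ref{cor:main}. Otherwise, note that any $\vec x$ with $\fs(\vec x)\subseteq G[2]\setminus\{0\}$ is linearly independent.
\end{proof}

\section{The Boolean group, sparseness and trivial sums}

Both answers come from the next lemma. Call a set $C\subseteq\B$ \textbf{full} if, for every $n$, some member of $C$ includes the interval $[0,n]$. If a finite union of sets is full, then so is one of the sets.

\begin{lem}\label{lem:runs}
Let $u\in\B^*$ be strongly summable and let $\Phi:\B\to\B$ be a homomorphism. Then there is a subgroup $H\in u$ such that no coset of $H$ has full image under $\Phi$.
\end{lem}

\begin{proof}
Let $\rho(a)$ be the number of \emph{runs} of $a$, that is, of maximal intervals of consecutive integers in $a$. By Lemma~\ref{lem:base}(i), there is a subgroup $H\in u$ such that $\rho\circ\Phi$ has constant parity on $H\setminus\{\varnothing\}$. Take a nonzero $a\in H$ and an $n$ with $\Phi(a)\subseteq[0,n)$. The homomorphism $b\mapsto\Phi(b)\cap[0,n]$ has finite range and $H$ is infinite, so some $b\in H\setminus\{\varnothing,a\}$ has $\Phi(b)\cap[0,n]=\varnothing$. Then $\rho(\Phi(a\sd b))=\rho(\Phi(a))+\rho(\Phi(b))$. Thus $\rho$ is even throughout $\Phi[H]$.

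Suppose that $\Phi[C]$ is full for a coset $C$ of $H$. Then it has a full subset on which $\rho$ has constant parity. In that subset choose $c$ with $0\in c$, and then $d$ with $[0,\max c+1]\subseteq d$. Removing $c$ from $d$ cuts the first run of $d$ into $\rho(c)$ pieces, one after each run of $c$, and leaves the other runs alone. So
\[
 \rho(c\sd d)=\rho(c)+\rho(d)-1
\]
is odd. This is impossible, since $c\sd d\in\Phi[H]$.
\end{proof}

\begin{prop}\label{prop:complete}
Let $u\in\B^*$ be strongly summable. If $v\in\B^*$ contains a coset of every subgroup belonging to $u$, then $v$ is a translate $c\sd u$ of $u$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:base}(i), and since $v$ is nonprincipal, each $c\in\B$ has a subgroup $H_c\in u$ with $c\sd H_c\notin v$. For $n<\omega$ let $K_n=\bigcap_{c\subseteq[0,n)}H_c\in u$, and choose $d_n$ with $d_n\sd K_n\in v$. This coset is not $c\sd K_n$ for any $c\subseteq[0,n)$. In other words, $d_n$ lies outside the span of $K_n$ and the subsets of $[0,n)$. Choose a linear map $f_n:\B\to\mathbb F_2$ that vanishes on this span and has $f_n(d_n)=1$. Then $\{a\mid f_n(a)=1\}\in v$.

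For each $a$ we have $f_n(a)=0$ for all large $n$. Hence $\Phi(a)=\{n\mid f_n(a)=1\}$ defines a homomorphism $\B\to\B$. For every $n$, the set $\{a\mid[0,n]\subseteq\Phi(a)\}$ belongs to $v$, so every member of $v$ has full image under $\Phi$. But $v$ contains a coset of the subgroup given by Lemma~\ref{lem:runs}, a contradiction.
\end{proof}

We now return to an arbitrary abelian group $G$.

\begin{cor}[\cite{source}; Question 4.12 of \cite{hss}]
Every strongly summable $p\in G^*$ is sparse.
\end{cor}

\begin{proof}
Given $A\in p$, take an admissible $\vec x$ with $p\ni\fs(\vec x)\subseteq A$, and let $\sigma$ be its support map. Lemma~\ref{lem:runs}, with $\Phi$ the identity, gives a subgroup $H\in\sigma(p)$ with no full coset. Choose $\vec y$ with $p\ni\fs(\vec y)\subseteq\fs(\vec x)\cap\sigma^{-1}[H]$. It suffices to interleave infinitely many new values with $\vec y$ while keeping all finite sums in $\fs(\vec x)$.

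Suppose that $\vec x$ has 2-uniqueness of finite sums, so that the $\sigma(y_n)$ are pairwise disjoint. Let $E=\omega\setminus\bigcup_n\sigma(y_n)$. If $E$ were finite, the sets $E\cup\sigma(y_0)\cup\dots\cup\sigma(y_m)$ would witness that the coset $E\sd H$ is full. So $E$ is infinite, and the $x_n$ with $n\in E$ serve as the new values.

Otherwise $\vec x$ is linearly independent in $G[2]$, and $a\mapsto x_a$ is linear. Since $\B$ is full, $H$ has infinite index. Choose $b_0,b_1,\ldots\in\B$ linearly independent modulo $H$. Together with the $\sigma(y_n)$ they are still linearly independent, so the $x_{b_n}$ serve as the new values.
\end{proof}

\begin{cor}[\cite{source}; Question 4.11 of \cite{hss}]
Every strongly summable $p\in G^*$ is an idempotent with the trivial sums property.
\end{cor}

\begin{proof}
Take an admissible $\vec x$ with $\fs(\vec x)\in p$, and let $u=\sigma(p)$. For $C\subseteq\B$ write $X_C=\{x_a\mid a\in C\}$. Below, $H$ ranges over the subgroups belonging to $u$. The sets $X_H\setminus\{0\}$ form a base for $p$, so a nonprincipal ultrafilter containing every $X_H$ equals $p$. Also, Lemma~\ref{lem:base}(ii) and the identity $x_c+x_a=x_{c\sd a}$ for $a\cap c=\varnothing$ show that
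\begin{equation}\label{eq:translate}
 X_\B\in x_c+p\quad\text{and}\quad\sigma(x_c+p)=c\sd u\qquad\text{for all }c\in\B.
\end{equation}
In particular $X_H\in x_c+p$ for $c\in H$. Hence $X_H\in p+p$ for every $H$, and $p+p=p$.

Now let $q,r\in G^*$ satisfy $q+r=p$. Then
\begin{equation}\label{eq:sum}
 \{g\in G\mid X_H-g\in r\}\in q\qquad\text{for every }H.
\end{equation}
We may replace $(q,r)$ by $(q-g,r+g)$ for any $g\in G$, so by \eqref{eq:sum} with $H=\B$ we may assume that $X_\B\in r$.

\emph{First, $r$ is a translate of $p$.} Given $H$, pick $g$ with $X_H-g\in r$. If $x_a,x_b\in X_H-g$, write $g+x_a=x_c$ and $g+x_b=x_d$ with $c,d\in H$. Then $x_a+x_d=x_b+x_c$, so $a\sd b=c\sd d\in H$ by \eqref{eq:key}. Thus $\sigma(r)$ contains a coset of $H$. By Proposition~\ref{prop:complete}, $\sigma(r)=c\sd u$ for some $c$. Since $\sigma$ is injective, \eqref{eq:translate} gives $r=x_c+p$. Translating once more, we may assume that $r=p$.

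\emph{Second, $q=p$.} Given $H$, let $g$ be any element with $X_H-g\in p$. Since also $X_H\in p$, there are $a,b\in H$ with $g+x_a=x_b$. By Lemma~\ref{lem:base}(ii), there are $c,d$ with $g+x_c=x_d$ and $c$ disjoint from $a\cup b$. Then $x_a+x_d=x_b+x_c$, so by \eqref{eq:key} the set $d$ is the disjoint union of $a\sd b$ and $c$. Therefore $g=x_d-x_c=x_{a\sd b}\in X_H$. Now \eqref{eq:sum} gives $X_H\in q$ for every $H$, and so $q=p$.
\end{proof}

\end{document}
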